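\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\usepackage[margin=1in]{geometry}

\def\cC{{\cal C}}
\def\cF{{\cal F}}
\def\cS{{\cal S}}
\def\R{\mathbb{R}}
\def\Z{{\mathbb Z}}
\def\ind{{\bf 1}}
\def\PP{{\mathrm P}}
\def\EE{{\mathrm E}}
\def\eps{\varepsilon}
\def\ep{\hfill $\Box$}

\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\title{On the chase-escape process in high dimension: a correction of order $d^{-1/2}$ to the birth-and-assassination threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the phase transition of the chase-escape process on $\Z^d$ takes place at intensity $\frac1{8d}\big(1+\frac1{\sqrt{3d}}+o(d^{-1/2})\big)$. The leading term is the threshold of the birth-and-assassination process. The correction is the ground state energy of a harmonic oscillator, and is caused by the squares of the lattice. We also show that it is absent for the rumor scotching process.

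\noindent {\em MSC-class: } 60K35, 60J80.
\end{abstract}

\section{Introduction}

\subsubsection*{Chase-escape process}

The chase-escape process describes an infection pursued by its own cure. Each vertex of a graph is susceptible (S), infected (I) or recovered (R). A susceptible vertex becomes infected at rate $\lambda$ times its number of infected neighbors. An infected vertex recovers at a rate equal to its number of recovered neighbors. The model goes back to Kordzakhia \cite{kordzakhia}, who studied trees. Bordenave \cite{bordenave08} placed it in a family of rumor scotching processes, related this family to the birth-and-assassination process of Aldous and Krebs \cite{aldouskrebs}, and pointed out that the lattice was unexplored. In this paper, we locate the phase transition on $\Z^d$ for large $d$, precisely enough to see where the branching approximation fails.

At time $0$, the origin is infected, its neighbor $e_d$ is recovered, and all other vertices are susceptible. Let $N$ be the number of vertices that are ever infected. The process {\em survives} if $N=\infty$. A faster infection also opens more routes to the recovery, and the survival probability is not known to be monotone in $\lambda$. There are thus two critical intensities,
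$$
\lambda_-(d)=\inf\{\lambda:\PP_\lambda(N=\infty)>0\}\quad\mbox{and}\quad
\lambda_+(d)=\sup\{\lambda:\PP_\lambda(N=\infty)=0\}.
$$
Path counting and the shape theorem give the following bounds \cite{djt}.

\begin{theorem}[Durrett, Junge and Tang]
For all $d\geq1$, $\frac1{8d}\leq\lambda_-(d)\leq\lambda_+(d)\leq1$.
\end{theorem}

The lower bound corresponds to the critical birth rate $2d\lambda=1/4$ of the birth-and-assassination process. Martin conjectured that a slower infection can survive on $\Z^2$ (see \cite{kortchemski15}), and simulations put the transition near $0.4945$ \cite{kgd}. Durrett, Junge and Tang conjectured that $\lambda_+(d)$ tends to $0$, and noted that even the existence of a single transition is unclear. Our main result is the following.

\begin{theorem}\label{th:main}
Let $c\geq0$ and let $d$ be large enough, depending on $c$.
\begin{itemize}
\item[(i)] If $c<1/\sqrt3$, then $\EE_\lambda N<\infty$ for all $\lambda\leq\frac1{8d}\big(1+\frac c{\sqrt d}\big)$.
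\item[(ii)] If $c>1/\sqrt3$, then $\PP_\lambda(N=\infty)>0$ for all $\lambda\geq\frac1{8d}\big(1+\frac c{\sqrt d}\big)$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor:main}
As $d\to\infty$, both $\lambda_-(d)$ and $\lambda_+(d)$ are equal to
$$
\frac1{8d}\left(1+\frac1{\sqrt{3d}}+o\Big(\frac1{\sqrt d}\Big)\right).
$$
\end{corollary}

The size of the correction is unusual. On the tree of degree $2d$, the critical intensity is $(1+O(1/d))/8d$ \cite{kordzakhia,bordenave14}. For percolation, the critical points of the lattice and of the tree agree up to a relative error $O(1/d)$ \cite{haraslade}. Here the cycles of the lattice have a much larger effect.

Let us explain the constant. Follow a line of descent, and call {\em lead} of a vertex the time $g$ during which it stays infected. At each step, an infection delay is subtracted from $g$ and a recovery delay is added. If lines are weighted by $e^{g/2}$, the lead becomes a centered random walk with variance $8$, killed at $0$, and the total weight is multiplied by $8d\lambda$ at each step. Long lines therefore have large leads. On $\Z^d$, a large lead has a price. When the recovery comes to an edge whose ends have been infected for a time $g$, this edge is a side of an infected square with probability about $g^2/(16d)$. The second route speeds up the recovery and multiplies the mean weight by $23/27$. The walk thus moves in the potential $g^2/(108d)$, and the lowest Dirichlet eigenvalue of
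$$
-4\frac{\partial^2}{\partial g^2}+\frac{g^2}{108\,d}
$$
on the half-line is $1/\sqrt{3d}$.

The exponential weight is the standard tool on trees, see \cite{aldouskrebs,kordzakhia,kortchemski16}. The shift of a critical point by a principal eigenvalue is the mechanism of Brunet and Derrida \cite{bd}, see also \cite{berardgouere,bordenave14}. On the lattice, the main difficulty is the lack of monotonicity. We cannot discard unwanted infections, since they carry the recovery. We shall instead count all infected vertices in layers $\{a\}\times\Z^{d-2}$, and show that this count cannot stop at an intermediate value. Theorem \ref{th:main} is proved in Section \ref{sec:ce}. It is an asymptotic statement, and it does not settle Martin's conjecture.

\subsubsection*{Rumor scotching process}

In the rumor scotching process of \cite{bordenave08}, a vertex can only be cured by a neighbor that has told it the rumor. The chase-escape process is the case where every neighbor has this power from the start. In Section \ref{sec:rumor}, we prove that the critical intensities of the rumor scotching process on $\Z^d$ are $(1+o(d^{-1/2}))/8d$ (Theorem \ref{th:rumor}). The two processes thus agree at first order and separate at second order.

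\section{The chase-escape process on $\Z^d$}\label{sec:ce}

\subsection{Blocks and a transfer operator}\label{subsec:blocks}

We fix $c\geq0$ and set
$$
\eps=d^{-1/2},\qquad \ell=d^{1/4},\qquad k=\lceil\ln^2d\rceil,\qquad \rho=\frac{1+c\eps}4,\qquad\lambda=\frac\rho{2d}.
$$
All estimates are for $d\to\infty$, and constants may depend on $c$. Distances are graph distances.

Each oriented edge $(x,y)$ carries independent Poisson processes of {\em I-arrows} and {\em R-arrows}, with rates $\lambda$ and $1$. An I-arrow infects $y$ if $x$ is infected and $y$ is susceptible, and $x$ is then the {\em parent} of $y$. An R-arrow makes $y$ recover if $x$ is recovered and $y$ is infected. A vertex is {\em reached} if it is not susceptible. We denote by $\cF_t$ the history of the arrows up to time $t$. We use the multivariate Mecke formula and the Harris inequality for Poisson processes, for which we refer to \cite{lastpenrose}.

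After a time change, the process with another intensity $\lambda'$ has I-arrows at rate $\lambda$ and R-arrows at rate $\lambda/\lambda'$. If $\lambda'\leq\lambda$, this amounts to adding R-arrows, and the proof of (i) below is valid with any additional R-arrows. If $\lambda'\geq\lambda$, it amounts to making some R-arrows inactive by independent marks, and the proof of (ii) never requires an R-arrow to act. We may therefore work with the intensity $\lambda$ only.

A {\em block} is a path $y_0,\ldots,y_k$ whose steps are along distinct axes, together with a set $U$ of at least $2d-6k$ unit vectors orthogonal to these axes. Its {\em squares} are the paths
$$
y_j,\quad w=y_j+u,\quad w'=y_{j+1}+u,\quad y_{j+1},\qquad\mbox{with } 2\leq j\leq k-1,\ u\in U.
$$
We call $w,w'$ the {\em side vertices}. The square is {\em open} during a time interval $J$ if $J$ contains one of three patterns of I-arrows: $y_j\to w$ and $y_{j+1}\to w'$; or $y_j\to w$ followed by $w\to w'$; or $y_{j+1}\to w'$ followed by $w'\to w$.

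\begin{lemma}\label{le:squares}
Let $J$ have length $a=O(\ell)$. The probability that exactly one square of a block is open during $J$ is $k\eps\big(a^2/(16\ell^2)+o(1)\big)$. The probability that two or more are open is $o(k\eps)$.
\end{lemma}

\noindent{\em Proof.} There are $(1+o(1))2dk$ squares. Each is open with probability $(2+o(1))(\lambda a)^2=(1+o(1))a^2/(32d^2)$. Two squares are independent unless they have the same $u$ and consecutive $j$. In that case both are open only if each of three side vertices receives an arrow within these squares, which has probability $O((\ell/d)^3)$. The expected number of open pairs is thus $O(k^2\eps^2+kd(\ell/d)^3)=o(k\eps)$. \ep

\medskip
Suppose that at most one square has been {\em selected}. The {\em crossing time} of the block from time $\theta$ is the least $\beta$ such that R-arrows at increasing times in $(\theta,\theta+\beta]$ lead from $y_0$ to $y_k$, along the path or through the selected square. Let $\Gamma_j$ denote a sum of $j$ independent exponential variables with mean $1$. Without a square, $\beta$ has the law of $\Gamma_k$. With a square, it has the law of $\Gamma_{k-1}+\min(\Gamma_1,\Gamma_3)$, where the three variables are independent.

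The time $s$ taken by the infection along $k$ steps, summed over all $(2d)^k$ paths, has intensity measure
$$
\nu(ds)=\rho^k\frac{s^{k-1}}{(k-1)!}\,ds.
$$
Let $C^3_b$ be the set of bounded functions on $\R$ with three bounded continuous derivatives.

\begin{lemma}\label{le:transfer}
Let $\psi\in C^3_b$ and $f(g)=e^{g/2}\psi(g/\ell)$. Given $s$, let $\beta$ be distributed as $\Gamma_{k-1}+\min(\Gamma_1,\Gamma_3)$ with probability $p(s)$, and as $\Gamma_k$ otherwise. Assume that $p(s)=k\eps(v/16+o(1))$ uniformly in $s\leq10k$. Then, uniformly in $g=x\ell$ and in bounded $v$,
$$
\int\nu(ds)\,\EE f(g-s+\beta)=e^{g/2}\Big\{\psi(x)+k\eps\Big(4\psi''(x)+\Big(c-\frac v{108}\Big)\psi(x)+o(1)\Big)\Big\}.
$$
The same holds if we restrict to $s\leq10k$ and $\beta\leq10k$, or if we replace $\beta$ by $\max(\beta,1)$.
\end{lemma}

\noindent{\em Proof.} The measure $e^{-s/2}\nu(ds)$ is $(2\rho)^k$ times the law of $2\Gamma_k$, and $\EE[e^{\Gamma_k/2}h(\Gamma_k)]=2^k\EE h(2\Gamma_k)$ for bounded $h$. Hence $\beta=\Gamma_k$ gives $(4\rho)^ke^{g/2}\EE\psi(x+X/\ell)$, where $X$ is centered, $\EE X^2=8k$ and $\EE|X|^3=O(k^{3/2})$. By Taylor's formula, the last expectation is $\psi(x)+4k\eps\psi''(x)+o(k\eps)$. Next,
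$$
\EE e^{\min(\Gamma_1,\Gamma_3)/2}=1+\frac12\int_0^\infty e^{-3t/2}\Big(1+t+\frac{t^2}2\Big)dt=\frac{46}{27},
$$
whereas $\EE e^{\Gamma_1/2}=2$. Under the exponential weights, $s$ and $\beta$ have mean $O(k)$. The second law of $\beta$ therefore gives $(4\rho)^ke^{g/2}\big(\frac{23}{27}\psi(x)+O(k/\ell)\big)$.

Under the same weights, the events $s>10k$, $\beta>10k$ and $\beta<1$ have probability exponentially small in $k$, hence $o(k\eps)$. This proves the last sentence of the lemma, and allows us to replace $p(s)$ by $k\eps v/16$. Finally, $(4\rho)^k=1+ck\eps+o(k\eps)$ and $\frac4{27}\cdot\frac1{16}=\frac1{108}$. \ep

\medskip
We will use the next lemma with $\kappa=1/108$, for which $6\sqrt\kappa=1/\sqrt3$.

\begin{lemma}\label{le:test}
Let $\kappa>0$.
\begin{itemize}
\item[(i)] If $c<6\sqrt\kappa$, there are $K,\gamma>0$ and $\psi\in C^3_b$ with $\inf\psi>0$ such that $4\psi''+(c-\kappa\min(x,K)^2)\psi\leq-\gamma$ on $[0,\infty)$.
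\item[(ii)] If $c>6\sqrt\kappa$, there are $0<K_0<K$, $\gamma>0$ and $\psi\in C^3_b$, positive exactly on $(K_0,K)$, such that $4\psi''+(c-\kappa x^2)\psi\geq\gamma$ on this interval.
\end{itemize}
\end{lemma}

\noindent{\em Proof.} The function $\varphi_\kappa(x)=xe^{-\sqrt\kappa x^2/4}$ solves $4\varphi''=(\kappa x^2-6\sqrt\kappa)\varphi$.

(i). Take $\kappa'<\kappa$ with $6\sqrt{\kappa'}>c$. For small $h>0$, the function $u(x)=\varphi_{\kappa'}(x+h)$ is positive on $[0,\infty)$ and satisfies there $4u''+(c-\kappa x^2)u\leq-\gamma_0u$, for some $\gamma_0>0$. Let $\psi=u+\delta$ on $[0,\infty)$, extended to $\R$ with a positive infimum, and let $\kappa x_1^2=c+1$. For $K\geq x_1$, the left side of the required inequality is at most $c\delta-\gamma_0u$ on $[0,x_1]$, at most $-\delta$ on $[x_1,K]$, and at most $\kappa x^2u-\delta$ on $[K,\infty)$. We choose $\delta$ small, then $K$ large.

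(ii). Take $p>1$ with $6p\sqrt\kappa<c$ and set $u=\varphi_\kappa^p$. On $(0,\infty)$, we have $4u''+(c-\kappa x^2)u=wu$, with
$$
w=c-6p\sqrt\kappa+(p-1)\kappa x^2+4p(p-1)(\varphi_\kappa'/\varphi_\kappa)^2.
$$
The function $w$ is positive and tends to infinity at $0$ and at $\infty$. For small $\delta$, we thus have $wu\geq2c\delta$ on the interval $[K_0,K]=\{u\geq\delta\}$. We take $\psi=u-\delta$ on this interval, with a nonpositive $C^3_b$ extension, and $\gamma=c\delta$. \ep

\subsection{Proof of Theorem \ref{th:main}(i)}\label{subsec:ext}

Let $c<1/\sqrt3$, let $K$ and $\psi$ be given by Lemma \ref{le:test}(i), and let $f(g)=e^{g/2}\psi(g/\ell)$.

Consider a path $0=x_0,x_1,\ldots$ and times $0=t_0<t_1<\cdots$. We cut the path into pieces $x_{(b-1)k},\ldots,x_{bk}$, $b\geq1$, and set $\tau_b=t_{bk}$. A piece is {\em fresh} if its axes are distinct and differ from all axes used by the previous $\lceil(K+1)\ell\rceil$ pieces. A fresh piece is a block, with $U$ the set of all unit vectors orthogonal to its axes.

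We define times $\theta_b$ recursively. Let $\theta_0$ be the time of the first R-arrow from $e_d$ to $0$. Given $\theta=\theta_{b-1}$, let
$$
J=[\max(\tau_b,\theta-k-K\ell),\,\theta-k],
$$
which may be empty. If the $b$-th piece is fresh and exactly one of its squares $y,w,w',y'$ is open during $J$, we select this square provided that it is {\em guarded}. This means that $(\theta-k,\theta)$ contains an R-arrow $w'\to y'$, and an R-arrow $w\to y$ followed by an R-arrow $y\to y'$. In all other cases no square is selected. Let $\beta$ be the crossing time of the piece from time $\theta$, and set
$$
\theta_b=\theta+\max(\beta,1),\qquad g_b=\theta_b-\tau_b.
$$

\begin{lemma}\label{le:upper}
If $x_{j-1}$ infects $x_j$ at time $t_j$ for all $j\leq bk$, then $x_{bk}$ is recovered at time $\theta_b$. In particular, $g_b\geq0$.
\end{lemma}

\noindent{\em Proof.} We argue by induction on $b$. When $x_{j-1}$ is recovered, $x_j$ has already been reached. So $x_j$ is recovered after the next R-arrow $x_{j-1}\to x_j$. The same is true of three successive R-arrows along a selected square $y,w,w',y'$, provided that $w$ and $w'$ are reached at time $\theta=\theta_{b-1}$. It is thus enough to show that, at time $\theta$, either $y'$ is recovered or both $w$ and $w'$ are reached.

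Assume that $y'$ is not recovered at time $\theta$. Both $y$ and $y'$ are reached at the beginning of $J$. Because of the guard, none of $y,y',w,w'$ is recovered at time $\theta-k$. Hence $y$ and $y'$ are infected throughout $J$, and the arrows that open the square leave $w$ and $w'$ infected. \ep

\medskip
Let $G_n$ be the number of descendants of the origin in generation $n$. We apply Lemma \ref{le:upper}, with the $\theta_b$ computed from the arrows other than those of the line of descent. The Mecke formula gives
\begin{equation}\label{eq:mecke}
\EE G_{bk}\leq\sum_{x_1,\ldots,x_{bk}}\lambda^{bk}\int_{0<t_1<\cdots<t_{bk}}\PP(g_0,\ldots,g_b\geq0)\,dt,
\end{equation}
where the sum is over all nearest neighbor paths.

For a fixed path and fixed times, each stage of the recursion examines arrows that have not been examined before. This is clear for the R-arrows after $\theta$. The arrows in $J$ and the guard lie in $[\theta-(K+1)\ell,\theta]$. Since $\theta_b$ increases by at least $1$ at each stage, only the previous $\lceil(K+1)\ell\rceil$ stages may have looked at this interval. They examined edges whose ends are within distance $1$ of their own pieces. These ends differ from $x_{(b-1)k}$ along at most one axis of the fresh piece. The vertices of its squares differ from $x_{(b-1)k}$ along at least two such axes.

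Let $g_{b-1}=x\ell\geq0$ and $s=\tau_b-\tau_{b-1}\leq10k$. The length of $J$ is $\ell(\min(x,K)+o(1))$, and a square is guarded with probability $1-o(1)$. By Lemma \ref{le:squares}, Lemma \ref{le:transfer} applies to a fresh piece with $v=\min(x,K)^2$. It applies to any other piece with $v=0$. Given the earlier steps, the proportion of pieces that are not fresh is $O(k^2\ell/d)=o(1)$. So, summing over the $b$-th piece and integrating over its times, Lemma \ref{le:test}(i) shows that the conditional mean of $f(g_b)$ is at most
$$
e^{g_{b-1}/2}\big(\psi(x)-\gamma k\eps/2\big)\leq(1-\gamma'k\eps)f(g_{b-1}),
$$
for some $\gamma'>0$. The function $f$ is positive, it is bounded below on $[0,\infty)$, and $\EE f(g_0)\leq2\sup\psi$. Hence (\ref{eq:mecke}) yields $\EE G_{bk}\leq C(1-\gamma'k\eps)^b$. As $G_{n+1}\leq2dG_n$, we obtain $\EE N<\infty$. \ep

\subsection{Proof of Theorem \ref{th:main}(ii)}\label{subsec:surv}

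Let $c>1/\sqrt3$, and let $K_0,K,\psi$ be given by Lemma \ref{le:test}(ii). We set
$$
m=\lceil\ell\rceil,\quad B=\lfloor d^{0.8}/k\rfloor,\quad n=m+kB,\quad r=\lceil d^{0.82}\rceil,\quad\Lambda=34d^2,\quad M=\Lambda\lceil e^{d^{0.85}}\rceil.
$$
For $a\in\Z^2$, the {\em layer} $a$ is $\{a\}\times\Z^{d-2}$, and $N_a$ is the number of its vertices that are ever reached. With positive probability, the process visits a configuration with exactly $M$ infected vertices, all in layer $0$, and with $e_d$ as the only recovered vertex. By the Markov property, we may start from such a configuration.

\subsubsection{Good vertices}

Let $z$ be a vertex infected at time $t_z$, and let $O$ be the set of vertices within distance $r$ of $z$ that are reached at this time. Let $Q$ be the adjacency operator of $\Z^d$ and $A=K+13$. A path $z=x_0,\ldots,x_n$ in the layer of $z$ is {\em admissible} if
\begin{itemize}
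\item[(A1)] any $k$ consecutive steps are along distinct axes, and $|x_i-x_j|\geq|i-j|/2$ for all $i,j$;
\item[(A2)] $x_1,\ldots,x_m\notin O$;
\item[(A3)] $\sum_{j=m}^n(e^{AjQ/d}\ind_O)(x_j)\leq d^{-3}$.
\end{itemize}
The vertex $z$ is {\em good} if at least half of the $(2d-4)^n$ paths are admissible. The next proposition is the only place where the value of $c$ matters. We postpone its proof to \S\ref{subsec:prop}.

\begin{proposition}\label{prop:desc}
There is a nonnegative variable $Z_z$ with the following properties. It is a function of $O$ and of the arrows within distance $r$ of $z$ during $(t_z,t_z+11n]$. It is at most the number of $n$-th generation descendants of $z$ in the layer of $z$. If $z$ is good, then $\EE[Z_z\,|\,\cF_{t_z}]\geq4\Lambda$.
\end{proposition}

We say that a layer $a\neq0$ is {\em stalled} if
$$
N_a\geq M/\Lambda\quad\mbox{and}\quad N_{a'}<M\Lambda^{|a'-a|}\ \mbox{ whenever }|a'-a|\leq r.
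$$
In particular $N_a<M$. The next lemma rests on a lattice version of the small-set expansion of the discrete cube \cite{kkl}.

\begin{lemma}\label{le:good}
In a stalled layer, at least half of the first $M/\Lambda$ infected vertices are good.
\end{lemma}

\noindent{\em Proof.} Let $V\subset\Z^{d-2}$ be the set of these vertices. Take $z$ uniform in $V$, and let $x_0,\ldots,x_n$ be a simple random walk from $z$ in its layer, with transition kernel $P$. It suffices to show that this path is admissible with probability $1-o(1)$.

Two steps less than $k$ apart share an axis with total probability $O(nk/d)$. In a stretch of $j>k$ steps, at least $j/4$ steps repeat an earlier axis of the stretch with probability at most $2^j(2n/d)^{j/4}$. A union bound proves that (A1) holds with probability $1-o(1)$.

Let $L=2d^{0.85}$ and let $W\subset\Z^{d-2}$ have at most $e^L$ elements. We claim that, in $\ell^2$ operator norm,
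\begin{equation}\label{eq:sse}
\|\ind_WP^q\ind_W\|\leq d^{-0.07j}\qquad\mbox{for }1\leq j\leq n,\ q\geq j.
\end{equation}
Pairing the steps of a closed walk gives $P^{2h}(0,0)\leq(h/(d-2))^h$, and $P^{2h}(0,0)$ decreases with $h$. Choose an integer $i$ with $L\leq ij\leq2L$. Bounding the norm by a trace, we get
$$
\|\ind_WP^q\ind_W\|^{2i}\leq|W|P^{2iq}(0,0)\leq\Big(\frac{2eL}{d-2}\Big)^{ij},
$$
which implies (\ref{eq:sse}).

The part of $O$ in the layer of $z$ is contained in $V$. So (A2) fails with probability at most $\sum_{j\geq1}d^{-0.07j}$.

For (A3), let $a$ be the stalled layer, and let $O_{a'}\subset\Z^{d-2}$ be the final reached set of layer $a'$, for $|a'-a|\leq r$. It contains the corresponding part of $O$, and $|V\cup O_{a'}|\leq e^L$. Write $Q=(2d-4)P+Q'$, where $Q'$ is the adjacency operator of $\Z^2$. The two terms commute. By (\ref{eq:sse}), the mean of $(e^{AjQ/d}\ind_O)(x_j)$ is at most
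\begin{eqnarray*}
\frac1{|V|}\sum_{|a'-a|\leq r}e^{AjQ'/d}(a,a')\,\big\langle\ind_V,P^je^{2AjP}\ind_{O_{a'}}\big\rangle
&\leq&e^{2Aj}d^{-0.07j}\sum_{a'}e^{AjQ'/d}(a,a')\,\Lambda^{(1+|a'-a|)/2}\\
&\leq&\sqrt\Lambda\,\big(e^{26A}d^{-0.07}\big)^j.
\end{eqnarray*}
The last step uses $4\sqrt\Lambda/d\leq24$. The sum over $j\geq m$ is $o(d^{-3})$, and we conclude by Markov's inequality. \ep

\subsubsection{A contour argument}

\begin{lemma}\label{le:stalled}
Any $p$ distinct layers are all stalled with probability at most $e^{-p\sqrt M}$.
\end{lemma}

\noindent{\em Proof.} Let $z$ range over the good vertices among the first $M/\Lambda$ infected vertices of each of these layers, and define the martingale
$$
Y_t=\sum_z\ind(t_z\leq t)\big(\EE[Z_z|\cF_t]-\EE[Z_z|\cF_{t_z}]\big).
$$
A vertex has only one $n$-th ancestor. So the sum of the $Z_z$ over a stalled layer is less than $M$. By Lemma \ref{le:good} and Proposition \ref{prop:desc}, the sum of their conditional means is at least $2M$. If all $p$ layers are stalled, then $Y_\infty\leq-pM$.

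We have $Z_z\leq(2d)^n$, and the term of $z$ jumps only at arrows within distance $r$ of $z$ during $(t_z,t_z+11n]$. The jumps of $Y$ are thus bounded by $\Theta=(2d+1)^r(2d)^n=M^{o(1)}$. Its predictable quadratic variation is bounded by
$$
\sigma^2=pM\cdot11n\cdot4d(2d+1)^r\cdot\Theta^2=pM^{1+o(1)}.
$$
For such a martingale, Bernstein's inequality \cite{dvz} states that $\PP(Y_\infty\leq-y)\leq\exp\big(-y^2/(2\sigma^2+2\Theta y)\big)$. We take $y=pM$. \ep

\medskip
We say that a layer $a$ is {\em blocked} if $N_a\geq M\Lambda^j$ and $N_{a'}<M\Lambda^{j-1}$, for some neighbor $a'$ of $a$ and some $0\leq j\leq r$.

\begin{lemma}\label{le:blocked}
Any $p$ distinct layers are all blocked with probability at most $\big(4(r+1)e^{-M/(4\Lambda)}\big)^p$.
\end{lemma}

\noindent{\em Proof.} Fix $a'$ and $j$ for each of these layers $a$. The I-arrows out of a vertex and the R-arrows into it have no effect before it is infected. We may therefore build the process by giving an independent family of such arrows to the $i$-th infected vertex of each layer, started at its infection time.

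Call a vertex of layer $a$ successful if its first I-arrow towards layer $a'$ precedes all R-arrows into it. Its neighbor in layer $a'$ is then reached. Successes are independent, with probability $\lambda/(\lambda+2d)\geq2.1/\Lambda$. If $N_a\geq M\Lambda^j$, at least $M\Lambda^j-1$ vertices of layer $a$ are infected at some time. By Chernoff's bound, that many trials give fewer than $M\Lambda^{j-1}$ successes with probability at most $e^{-M/(4\Lambda)}$. \ep

\medskip
We now conclude the proof of Theorem \ref{th:main}(ii). If $N<\infty$, the connected component of $0$ in $\{a\in\Z^2:N_a\geq M\}$ is finite. Its exterior vertex boundary $\cC$ surrounds $0$, and is connected when diagonal steps are allowed \cite{timar}. The number of such sets with $p$ elements is at most $C^p$, for an absolute constant $C$.

Let $a\in\cC$, and suppose that no layer within distance $r$ of $a$ is blocked. Since a neighbor of $a$ has count at least $M$, we have $N_a\geq M/\Lambda$. If $N_{a'}\geq M\Lambda^{|a'-a|}$ with $|a'-a|\leq r$, then following a shortest path from $a'$ to $a$ would give $N_a\geq M$, which is false. Hence $a$ is stalled.

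Let $p=|\cC|$. Then either $p/2$ layers of $\cC$ are stalled, or at least $p/(2(2r+1)^2)$ layers are blocked among the at most $p(2r+1)^2$ layers within distance $r$ of $\cC$. By Lemmas \ref{le:stalled} and \ref{le:blocked} and a union bound over subsets, this has probability at most $e^{-pM^{1/4}}$ for a given $\cC$. Therefore
$$
\PP(N<\infty)\leq\sum_{p\geq1}C^pe^{-pM^{1/4}}<1.
$$
\ep

\subsection{Proof of Proposition \ref{prop:desc}}\label{subsec:prop}

We shift time so that $t_z=0$, and work in the ball of radius $r$ around $z$. Let $\Sigma$ be the union of $O$ and of the sphere of radius $r$. A {\em line} is an admissible path $x_0,\ldots,x_n$ with I-arrows $x_{j-1}\to x_j$ at times $0<t_1<\cdots<t_n$. The other I-arrows are called {\em extra}, and only extra arrows are used to open squares. We give local conditions that force a line to be a line of descent, and we count the lines that satisfy them.

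\subsubsection{Certified lines}

For $1\leq b\leq B$, the $b$-th block is $x_{m+(b-1)k},\ldots,x_{m+bk}$. Its set $U$ consists of the unit vectors orthogonal to its own steps, to the $k$ steps before it and, if $b<B$, to the $k$ steps after it. We set
$$
\tau_{-1}=0,\qquad\tau_b=t_{m+bk},\qquad h_b=\tau_b+(K+1)\ell,\qquad\theta_0=\tau_0+\frac{K_0+K}2\,\ell.
$$
Given $\theta_{b-1}$, let $J_b=[\tau_{b-1},\theta_{b-1}+10k]$. If exactly one square of block $b$ is open during $J_b$, we select it. Let $\beta_b$ be the crossing time from $\theta_{b-1}$, and set $\theta_b=\theta_{b-1}+\beta_b$ and $g_b=\theta_b-\tau_b$.

The {\em skeleton} $\cS$ is the graph formed by the path $x_1,\ldots,x_n$ and the selected squares. The vertices $x_j$ and $x_j+u$ of $\cS$ have {\em index} $j$. They have {\em rank} $0$ if $j\leq m$, and rank $b$ if $m+(b-1)k<j\leq m+bk$. By (A1) and the choice of $U$, two vertices of $\cS$ whose indices differ by $\Delta$ are at distance
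\begin{equation}\label{eq:dist}
\mbox{at least }\Delta\ \mbox{ if }\Delta\leq k,\qquad\mbox{at least }\Delta/2-2\ \mbox{ in all cases.}
\end{equation}
For the same reason, squares of different blocks are disjoint, and two vertices of $\cS$ are neighbors only if an edge of $\cS$ joins them. By (A3), no vertex of $\cS$ with index at least $m$ lies in $\Sigma$ or next to $\Sigma$.

A {\em link} is a self-avoiding path of length at least $2$, with its ends in $\cS\cup\Sigma$ and its other vertices outside $\cS$, together with one of its edges, called {\em free}. It is {\em present} during $J$ if, from each end, extra arrows at increasing times in $J$ lead along the path to the nearer end of the free edge. If a link along a square is present, this square is open. The following events are the {\em defects}:
\begin{itemize}
\item[(D1)] a link between vertices of $\cS$ with ranks $b\leq b'$, which is not a square of a block, is present during $[\tau_{b-1},h_{b'}]$;
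\item[(D2)] a link between $\Sigma$ and a vertex of $\cS$ with index at least $m$ and rank $b$ is present during $[0,h_b]$;
\item[(D3)] an extra arrow along an edge of $\cS$ points to some $x_j$ of rank $b\geq1$ during $[\tau_{b-1},\tau_b]$;
\item[(D4)] an extra arrow points to one of $x_1,\ldots,x_m$ during $[0,1/d]$.
\end{itemize}
The line is {\em certified} if
\begin{itemize}
\item[(C1)] $t_m\leq1/d$, no R-arrow points to $x_0,\ldots,x_{m-1}$ during $[0,1/d]$, and there is no R-arrow $x_{m-1}\to x_m$ during $[0,\theta_0]$;
\item[(C2)] for $1\leq b\leq B$, we have $\tau_b-\tau_{b-1}\leq10k$, $\beta_b\leq10k$ and $K_0\ell<g_b<K\ell$, and at most one square of block $b$ is open during $J_b$;
\item[(C3)] there is no defect.
\end{itemize}
Let $Z_z$ be the number of certified lines. Since $h_B\leq11n$, it depends only on the data stated in the proposition. The next lemma gives its second property. Note that, for a certified line, $\tau_b<\theta_{b-1}<\theta_b\leq h_b$ and $[\tau_{b-1},\theta_b]\subset J_b$.

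\begin{lemma}\label{le:cert}
Along a certified line, $x_{j-1}$ infects $x_j$ at time $t_j$, for all $1\leq j\leq n$.
\end{lemma}

\noindent{\em Proof.} For $j\leq m$, this follows from (A2), (C1) and (D4). The {\em root} of a reached vertex is its most recent ancestor in $\cS\cup\Sigma$, the vertex itself included. Suppose that two neighboring reached vertices have different roots and are not both roots. Their ancestral paths and the edge between them then form a link. Its arrows occur after the roots were reached.

{\em Step 1: no $x_j$ with $j>m$ is reached before $t_j$, and no side vertex in $\cS$ of rank $b$ is reached before $\tau_{b-1}$.} Consider the first violation. It concerns a vertex $y$ of rank $b$, at a time before $\tau_b$. The root of the parent of $y$ lies in $\Sigma$ or has rank at most $b$.

If the parent is itself a root, it is joined to $y$ by an edge of $\cS$, so it was not reached before $\tau_{b-1}$. Then $y$ is not a side vertex, and we have a defect (D3). Otherwise we obtain a link. It is either a defect (D1) or (D2), or a square of block $b$ which is open during $J_b$ and is not selected. All these cases are excluded.

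{\em Step 2: contacts.} Let $b\geq0$ and $t\leq\theta_b$. Take two neighboring vertices, reached by time $t$, with different roots. Assume that one of the roots has rank at least $b$ and index at least $m$. Then either the two vertices are the ends of an edge of $\cS$, or both roots have the same rank, larger than $b$. Indeed, by Step 1, any other case gives a defect (D1) or (D2), or a square of block $b$ which is open during $J_b$ and is not selected.

{\em Step 3: $x_{m+bk}$ does not recover before $\theta_b$, and for $b\geq1$ no vertex of rank $b$ recovers before $\theta_{b-1}$.} Any recovery is the end of a chain of R-arrows at increasing times, which starts in $\Sigma$ and goes through reached vertices. Let $b=0$. By Step 2, a chain that ends at $x_m$ before $\theta_0$ uses the edge $x_{m-1}\to x_m$. This is forbidden by (C1).

Let $b\geq1$, and consider a chain that ends at a vertex of rank $b$ before $\theta_b$. By Step 2, it can enter the set of vertices with a root of rank at least $b$ only through the first edge of block $b$. By induction, this happens after $\theta_{b-1}$, which proves the second assertion. Suppose now that the chain ends at $x_{m+bk}$. Again by Step 2, after its last entrance it only meets roots of rank $b$, and it changes root only along edges of $\cS$. Keeping the arrows on these edges and erasing loops, we obtain a crossing of block $b$ that starts after $\theta_{b-1}$ and ends before $\theta_b$. This contradicts the definition of $\beta_b$.

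Finally, let $x_j$ have rank $b\geq1$. Then $t_j\leq\tau_b<\theta_{b-1}$. By induction on $j$ and Step 3, $x_{j-1}$ is infected at time $t_j$. By Step 1, $x_j$ is still susceptible. \ep

\subsubsection{The cost of avoiding defects}

From now on, we fix an admissible path and times with $t_m\leq1/d$ and $\tau_b-\tau_{b-1}\leq10k$ for $b\geq1$. When we apply the Mecke formula, the extra arrows form a Poisson process of rate $\lambda$ on each oriented edge.

\begin{lemma}\label{le:defects}
For any choice of at most one selected square per block, each defect has probability $o(1)$, and the sum of their probabilities is $o(\eps n)$, uniformly. Here each link in (D1) and (D2), and each oriented edge in (D3) and (D4), counts as one defect.
\end{lemma}

\noindent{\em Proof.} Each defect requires an arrow on a given edge during a time at most $11n$, which proves the first assertion. The defects (D3) and (D4) contribute $O(nk/d)$ to the sum.

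Consider an interval of length $t$ and set $\alpha=t/d\geq2\lambda t$. Summing over the free edge, a path of length $q$ carries on average at most $\alpha^{q-1}/(q-1)!$ present links. Two vertices at distance $D$ are joined by at most $q!\,d^i/i!$ paths of length $q=D+2i$. So the links of this length between them contribute at most
\begin{equation}\label{eq:links}
(D+2i)\,\alpha^{D-1}\frac{(\alpha^2d)^i}{i!}.
\end{equation}

In (D1), if the indices differ by $\Delta$, then $t\leq10\Delta+(K+2)\ell$. Each index is carried by at most two vertices. If $\Delta>k$, then $\alpha\leq d^{-0.19}$ and $\alpha^2d\leq\Delta$. By (\ref{eq:dist}), the sum of (\ref{eq:links}) over $i$ is at most $(3\Delta+2)e^\Delta d^{-0.19(\Delta/2-3)}$. These pairs contribute $O(n/d)$ in total.

If $\Delta\leq k$, then $\alpha=O(d^{-3/4})$ and $\alpha^2d=O(\eps)$. The pairs with $D\geq2$ contribute $O(nd^{-3/4})$. The terms with $D=1$ and $i\geq2$ contribute $O(n\eps^2)$.

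There remain the links of length $3$ between the ends of an edge of $\cS$. They contribute $O(\eps)$ per edge. Only $O(B+m)$ edges of $\cS$ are not the base of the squares of a block, and together they give $O(\eps(B+m))=o(\eps n)$. On any other edge, only the $O(k)$ directions outside $U$ give defects, and these contribute $O(nk\alpha^2)=o(\eps n)$ in total.

In (D2), a vertex of index $j\geq m$ and rank $b$ has $h_b\leq(A-1)j$. We have $Q+Q^2\leq2d^2e^{Q/d}$ entrywise. So the links from $O$ contribute at most
$$
\sum_{j=m}^n\big((1+Q)Q\,e^{(A-1)jQ/d}\ind_O\big)(x_j)\leq2d^2\sum_{j=m}^n(e^{AjQ/d}\ind_O)(x_j)\leq\frac2d,
$$
by (A3). The links from the sphere have length at least $r-n-1$. They contribute at most $4nd\sum_{q\geq r-n-1}(22n)^{q-1}/(q-1)!=o(1)$. \ep

\medskip
We claim that
\begin{equation}\label{eq:harris}
\PP\big(\mbox{(C1), (C2), (C3)}\big)\geq e^{-o(\eps n)}\,\PP\big(\mbox{(C1), (C2)}\big).
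\end{equation}
Condition on the R-arrows, and fix a choice of at most one square in each block. This choice determines $\cS$, the times $\theta_b$ and the intervals $J_b$. The only randomness left in (C1) and (C2), with this choice as the selection, is the event that the chosen squares are open during their intervals and all other squares are not.

Condition also on the extra arrows that point to the chosen side vertices. They determine whether the chosen squares are open, and no defect depends on them. The event that the other squares are not open is decreasing in the remaining arrows. So is the absence of each defect. The Harris inequality and Lemma \ref{le:defects} give the factor $e^{-o(\eps n)}$. Summing over the choices, we obtain (\ref{eq:harris}).

\subsubsection{The mean number of certified lines}

Let $f(g)=e^{g/2}\psi(g/\ell)$ and $f^+=\max(f,0)$. The function $f^+$ is positive exactly on $(K_0\ell,K\ell)$. Different blocks use different arrows, and these are not involved in (C1). Given $g_{b-1}=x\ell$ with $K_0<x<K$, the interval $J_b$ has length $x\ell+10k$. We apply Lemmas \ref{le:squares} and \ref{le:transfer} with $v=x^2$. Removing the event that two squares are open costs $o(k\eps)e^{g_{b-1}/2}$. Since $f^+\geq f$, Lemma \ref{le:test}(ii) gives, for some $\gamma'>0$,
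$$
\int\nu(ds)\,\EE\big[f^+(g_b);\mbox{ block $b$ satisfies (C2)}\,\big|\,g_{b-1}\big]\geq e^{g_{b-1}/2}\Big(\psi(x)+\frac{\gamma k\eps}2\Big)\geq(1+\gamma'k\eps)f^+(g_{b-1}),
$$
where $s=\tau_b-\tau_{b-1}$. The first $m$ times range over a set of volume $d^{-m}/m!$. The conditions on R-arrows in (C1) have probability at least $e^{-2m-K\ell-1}$. Therefore
$$
\rho^n\int\PP\big(\mbox{(C1), (C2)}\big)\,dt\geq\frac{(\rho/d)^m}{m!}\,e^{-2m-K\ell-1}(1+\gamma'k\eps)^B\frac{f^+(g_0)}{\sup f^+}\geq\exp\Big(\frac{\gamma'\eps n}2-O(\ell\ln d)\Big).
$$
If $z$ is good, there are at least $\frac12(2d-4)^n$ admissible paths, and $(2d-4)\lambda=\rho(1-2/d)$. By the Mecke formula and (\ref{eq:harris}),
$$
\EE[Z_z\,|\,\cF_{t_z}]\geq\frac12\Big(1-\frac2d\Big)^n\exp\Big(\frac{\gamma'\eps n}2-o(\eps n)-O(\ell\ln d)\Big).
$$
Now $\eps n\sim d^{0.3}$, while $n/d=o(1)$ and $\ell=d^{1/4}$. The right side is at least $4\Lambda$ for large $d$. \ep

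\subsection{Some comments on the chase-escape process}

\subsubsection{Low dimensions}

Our proof gives no useful bound on the dimension from which Theorem \ref{th:main} holds. It depends on Lemma \ref{le:good}, which says that a set of size $\exp(d^{0.85})$ looks sparse from most of its points. Nothing similar is available in low dimension.

\subsubsection{Uniqueness of the transition}

Corollary \ref{cor:main} confines any alternation between survival and extinction to a window of width $o(d^{-3/2})$. We do not know whether $\lambda_-(d)=\lambda_+(d)$.

\section{Rumor scotching in a high-dimensional lattice}\label{sec:rumor}

\subsection{Definition and result}

In the rumor scotching process of \cite{bordenave08}, each vertex $y$ also keeps a set $A_y$ of informers. An I-arrow from an infected vertex $x$ to a vertex $y$ that is not recovered adds $x$ to $A_y$, and infects $y$ if it is susceptible. An R-arrow from a recovered vertex $x$ to an infected vertex $y$ acts only if $x\in A_y$. We start as before, with $A_0=\{e_d\}$ and all other sets empty. Let $\lambda^*_-(d)$ and $\lambda^*_+(d)$ be the two critical intensities of this process on $\Z^d$.

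\begin{theorem}\label{th:rumor}
As $d\to\infty$,
$$
\frac1{8d}\leq\lambda_-^*(d)\leq\lambda_+^*(d)\leq\frac1{8d}\big(1+o(d^{-1/2})\big).
$$
\end{theorem}

A shortcut for the recovery now needs three I-arrows instead of two. The heuristic of the introduction then gives a potential of order $g^3/d^2$, and suggests that the true relative correction is of order $d^{-4/5}$. We have not proved this.

\subsection{Proof of Theorem \ref{th:rumor}}

\subsubsection{Lower bound}

A parent is an informer of its child. So, as in Lemma \ref{le:upper}, R-arrows carry the recovery along any line of descent. A line whose $n$-th vertex is infected at time $t$ must therefore have $t\leq\Gamma_{n+1}$, the time needed by these arrows to reach its end. With $\rho=2d\lambda$, the Mecke formula gives
$$
\EE G_n\leq\int_0^\infty\rho^n\frac{t^{n-1}}{(n-1)!}\,\EE e^{(\Gamma_{n+1}-t)/2}\,dt=2(4\rho)^n.
$$
This is summable if $\lambda<1/(8d)$. \ep

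\subsubsection{Upper bound}

Fix any $c>0$, and take $K_0,K,\psi$ from Lemma \ref{le:test}(ii) with $\kappa$ so small that $6\sqrt\kappa<c$. Then $4\psi''+c\psi\geq\gamma$ on $(K_0,K)$. The arguments of \S\ref{subsec:surv} hold without change, since they never require an R-arrow to act. It remains to prove Proposition \ref{prop:desc} for the rumor scotching process.

We make two changes in \S\ref{subsec:prop}. First, no square is ever selected, and the condition on open squares is removed from (C2). Second, we add a new type of defect. It occurs when a link along a square of block $b$ is present during $[\tau_{b-1},h_b]$, and its free edge also carries an extra arrow, in either direction, during this interval. The new defects have total probability $O(n\eps\ell/d)=o(\eps n)$. So Lemma \ref{le:defects} and (\ref{eq:harris}) remain true.

In the proof of Lemma \ref{le:cert}, squares appear at two places. In Step 1, the free edge of the link carries the I-arrow that infects $y$. Step 2 is only applied to an edge crossed by an R-arrow that acts. This edge must have carried an earlier I-arrow, sent after its tail was infected. In both cases a square of block $b$ gives a defect of the new type, so Lemma \ref{le:cert} holds.

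Finally, the mean number of certified lines is computed as before, using Lemma \ref{le:transfer} with $v=0$. Hence $8d\lambda^*_+(d)\leq1+c/\sqrt d$ for large $d$, and $c>0$ is arbitrary. \ep

\end{document}
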